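\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Prym}{\mathrm{Prym}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\tW}{\widetilde{W}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
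\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Prym varieties of cameral covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the component group of the generalized Prym variety at every point of the Hitchin base of a quasi-split reductive group over a curve, in characteristic zero or tame characteristic. The cameral cover may be reducible and non-reduced. The formula contains the theorem of Hausel and Pauly for $\SL_n$ and that of Ng\^o for reduced covers. We deduce the exact maximum of the number of components for each simple group, and we show that all characters of the component group come from endoscopic groups. As an application, torsors under the centre act trivially on the intersection cohomology of the $G$-Higgs moduli space in an explicit range of degrees.
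\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth connected projective curve of genus $g$ and let $G$ be a connected reductive group. Each fibre of the Hitchin fibration of $G$ carries an action of a commutative group stack $\cP_a$, which is built from the cameral cover with characteristic $a$ \cite{DG,N1}. Ng\^o \cite{N1,N2} discovered that the characters of $\pi_0(\cP_a)$ account for endoscopy, and he computed this group when the cameral cover is reduced. Questions about the whole Higgs moduli space involve the non-reduced covers as well. For the complex group $\SL_n$ these were treated by Hausel and Pauly \cite[Theorem 1.1]{HP}. They found the component group of the Prym variety of any spectral cover and showed that it is a quotient of $\Pic^0(C)[n]$. Its order is thus at most $n^{2g}$, the value taken at $a=0$. In this paper we solve the same problem for all reductive groups.

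\bigskip

The statements require some notation. We work over an algebraically closed field $k$ of characteristic $p\geq 0$, and we put $F=k(C)$ and $\Gal_F=\Gal(F^s/F)$. We fix a pinning of $G$, with maximal torus $T$, character lattice $\XX$, root system $R$, root lattice $Q$ and Weyl group $W$. Let $Z$ be the centre of $G$. A surjection $\tau:\pi_1(C)\ra\Theta$ onto a finite subgroup of $\mathrm{Out}(G)$ defines a quasi-split form of $G$ over $C$, whose centre we call $\cZ$. We refer to $\Theta=1$ as the \emph{constant case}. Throughout the paper we assume that
$$ p \ \text{does not divide the order of} \ \tW=W\rtimes\Theta, $$
which is no condition if $p=0$. Given a line bundle $M$ over $C$, the Hitchin base $\cA$ is the space of sections of the twist of $\fc=\ft/W$ by $\tau$ and $M$, where $\ft=\mathrm{Lie}(T)$. For $a\in\cA$ we let $J_a$ be the pull-back of the regular centralizer and $\cP_a=\Bun_{J_a}$ its stack of torsors. We define
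$$\Prym_a\subset\cP_a$$
to be the union of the components which have finite order in $\pi_0(\cP_a)$. For $\SL_n$ this is the stack version of the Prym variety of \cite{HP}. The inclusion $\cZ\subset J_a$ induces
$$\Phi_a:\pi_0(\Bun_\cZ)_\tors\lra\pi_0(\Prym_a).$$
In the constant case the source of $\Phi_a$ is $H^1(C,\pi_0(Z))$.

We trivialize $M$ over $F$ and lift the generic value of $a$ to a point $s\in\ft(F^s)$. The roots vanishing on $s$ form the root system $R_L$ of a Levi subgroup $L$, with root lattice $Q_L$, Weyl group $W_L$ and centre $Z_L$. The cameral cover is reduced exactly when $L=T$. We put
$$\Xi=\XX/Q=X^*(Z),\qquad \Xi_L=\XX/Q_L=X^*(Z_L),\qquad \Lambda_L=X_*(Z_L),$$
and we denote by $\Omega$ and $\Omega_L$ the torsion subgroups of $\Xi$ and $\Xi_L$. They are dual to $\pi_0(Z)$ and $\pi_0(Z_L)$, and $\Omega_L$ embeds in $\Omega$. The Galois conjugates of $s$ define a monodromy homomorphism
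$$\rho_a:\Gal_F\lra N_{\tW}(R_L)/W_L$$
(see section \ref{cameral}), through which $\Gal_F$ acts on all these groups. Let $\Gamma$ be its image and let $\Gamma_0\subset\Gamma$ be generated by the images of the inertia groups. We associate to $a$ the group
\begin{equation}\label{defK}
K_a=H^1(\Gal_F,\Xi_L)\times_{H^1(\Gal_F,\,\Xi)}H^1(\pi_1(C),\Xi).
\end{equation}
It consists of the classes in $H^1(\Gal_F,\Xi_L)$ whose image in $H^1(\Gal_F,\Xi)$ is everywhere unramified. Our main theorem reads as follows.

\begin{thm}\label{main}
Let $a\in\cA$ be any characteristic and put $r_a=\rk\Lambda_L-\rk\Lambda_L^\Gamma$.
\begin{enumerate}
\item The group $\pi_0(\cP_a)$ is finitely generated of rank $\rk\Lambda_L^\Gamma$, and
$$\pi_0(\Prym_a)=\widehat{K}_a:=\Hom(K_a,\QQ/\ZZ).$$
The map $\Phi_a$ is dual to the projection $K_a\ra H^1(\pi_1(C),\Xi)$. In particular $\Phi_0$ is an isomorphism.
\item The number of components satisfies
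$$|\pi_0(\Prym_a)|\leq 2^{r_a}\,|\pi_0(Z_L)|^{2g}.$$
\item In the constant case there is an exact sequence
$$0\ra H^1(C,\Omega_L)\ra K_a\ra H^1(\Gamma,\Lambda_L^*)\ra\Hom(\Gamma_0,\Omega/\Omega_L).$$
If moreover $2g>r_a$, then $\Phi_a$ is an isomorphism if and only if $\Omega_L=\Omega$ and $H^1(\Gamma,\Lambda_L^*)=0$.
\end{enumerate}
\end{thm}

For $L=T$ part (1) is a reformulation of Ng\^o's result \cite{N1}, \cite[\S 4.10]{N2}; see also \cite{CL}. For $\SL_n$ over $\CC$ it is the formula of \cite{HP}. We check both facts in section \ref{known}. For general $G$ and $a$, the closest result known to us is due to Fernandez Herrero and Zhang \cite[\S 2.2]{FZ}, who prove that $\pi_0(\cP_a)$ has no $p$-torsion. The identity component of $\cP_a$ is studied over the whole base in \cite{dCFFM}.

\bigskip

Theorem \ref{main} leads to the optimal replacement for the bound $n^{2g}$, for every type and every isogeny class. We write $\mathrm{HSpin}$ for the half-spin groups.

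\begin{thm}\label{max}
Let $G$ be almost simple and constant, let $g\geq1$ and let $\deg M\geq g$. Then the maximum of $|\pi_0(\Prym_a)|$ over $a\in\cA$ is given by the following table, where $n\geq2$ in the first three rows and $n\geq4$ in type $D_n$.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l}
G & \text{maximum}\\ \hline
\SL_n/\mu_m & m\,(n/m)^{2g}\\
\mathrm{Spin}_{2n+1} & \max(2^n,\ 2^{2g+\lfloor n/2\rfloor})\\
\mathrm{Sp}_{2n} & 2^{2g+n-1}\\
\mathrm{Spin}_{2n} & \max(2^{2g+n-2},\ 2^{4g+\lfloor n/2\rfloor-1})\\
\mathrm{SO}_{2n} & 2^{2g+n-2}\\
\mathrm{HSpin}_{2n},\ n\text{ even} & \max(2^n,\ 2^{2g+n/2})\\
\mathrm{PSO}_{2n},\ n\text{ odd} & 2^{n-1}\\
E_6\text{ simply connected} & 4\cdot3^{2g}\\
E_6\text{ adjoint} & 27\\
E_7\text{ simply connected} & \max(2^7,\ 2^{2g+4})\\
\text{all other (adjoint) groups} & 2^{\rk G}
\end{array}
$$
\end{thm}

The canonical bundle of a curve of genus $g\geq2$ satisfies the hypothesis on $M$, and the upper bounds hold for every $M$. Apart from $\SL_n$, every entry exceeds $|Z|^{2g}$. So the surjectivity found in \cite{HP} characterizes the special linear groups.

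\begin{cor}
Under the assumptions of Theorem \ref{max}, the map $\Phi_a$ is surjective for all $a$ if and only if $G\cong\SL_n$ for some $n$. These are also the only groups for which the maximum is attained at $a=0$.
\end{cor}

An endoscopic datum $e$ has its own Hitchin base $\cA_e$, a map $\nu_e:\cA_e\ra\cA$ and a class $\xi_e\in H^1(\pi_1(C),\Xi)$. A lift $b\in\cA_e$ of $a$ which is adapted to $s$ defines an element $c_{e,b}\in K_a$ above $\xi_e$. The definitions are given in section \ref{endo}. The next statement extends the description of the endoscopic loci in \cite{N1} and \cite[Theorem 1.2]{HP}.

\begin{thm}\label{thmendo}
Every element of $K_a$ is of the form $c_{e,b}$. Consequently, for a character $\xi\in H^1(\pi_1(C),\Xi)$ of $\pi_0(\Bun_\cZ)_\tors$,
$$\xi \text{ is trivial on }\ker\Phi_a\qquad\iff\qquad a\in\cA_\xi:=\bigcup_{\xi_e=\xi}\nu_e(\cA_e).$$
\end{thm}

As in \cite{HP}, a dimension count then has a topological consequence. Let $n_\xi$ be the minimum of $\dim G-\dim H$ over the endoscopic groups $H$ of the data $e$ with $\xi_e=\xi$.

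\begin{cor}\label{variant}
Let $k=\CC$, let $G$ be semisimple and constant, let $g\geq2$ and $M=K_C$. Let $\cM$ be a connected component of the moduli space of semistable $G$-Higgs bundles. Then a character $\xi$ of $H^1(C,Z)$ does not occur in $IH^j(\cM;\CC)$ for $j<2n_\xi(g-1)$.
\end{cor}

For $\SL_n$ and $\xi$ of order $d$ one finds $n_\xi=n^2(1-1/d)$. In coprime degree the range of \cite[Theorem 1.4]{HP} is larger by one, and much more precise results are known in that case \cite{MS}. We do not study the sharpness of Corollary \ref{variant} here.

\bigskip

Section 2 collects facts on lattices and cameral covers. In section 3 we prove a duality statement for torsors under commutative group schemes with disconnected fibres. Theorems \ref{main}, \ref{max} and \ref{thmendo} are proved in sections 4, 5 and 6, and Corollary \ref{variant} in section 7.

\bigskip

{\em Notation:} Cohomology of curves is \'etale cohomology, and cocycles on profinite groups are continuous. We write $Y^*$ for the dual of a lattice $Y$ and $Y_\Gamma$ for the coinvariants of a $\Gamma$-module.

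\section{Preliminaries}

\subsection{Two lemmas on lattices}

Let a finite group $\Gamma$ act on a lattice $Y$. Let $IY$ be the span of the elements $y-\gamma y$ and let $Y'=Y\cap(IY\otimes\QQ)$. By duality for Tate cohomology we may put
$$t(Y):=|(Y_\Gamma)_\tors|=[Y':IY]=|H^1(\Gamma,Y^*)|.$$
We claim no originality for the following inequality. We recall seeing it attributed to Klyachko, and give a proof for lack of a reference.

\begin{lem}\label{voronoi}
Let $r=\rk Y'=\rk Y-\rk Y^\Gamma$. Then $t(Y)\leq2^r$. If equality holds, then $\Gamma$ acts trivially on $Y'/2Y'$.
\end{lem}

\begin{proof}
Since $IY'\subset IY$, we may assume $Y=Y'$, so that $Y^\Gamma=0$. We choose an invariant inner product on $Y\otimes\RR$. The Voronoi cell of a lattice $Y_1$ of full rank is
$$V(Y_1)=\{v \mid 2(v,y)\leq(y,y)\text{ for all }y\in Y_1\},$$
and its volume is the covolume of $Y_1$. For $v\in V(IY)$, $y\in Y$ and $\gamma\in\Gamma$ we have
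$$(v,y-\gamma y)\leq\tfrac12(y-\gamma y,y-\gamma y)=(y,y)-(y,\gamma y).$$
Averaging over $\gamma$ gives $(v,y)\leq(y,y)$. Hence $V(IY)\subset 2V(Y)=V(2Y)$, and $[Y:IY]\leq2^r$. In the case of equality the two cells coincide. A lattice is generated by the mirror images of $0$ in the facets of its Voronoi cell, so $IY=2Y$.
\end{proof}

\begin{lem}\label{elementary}
\begin{enumerate}
\item For a prime $\ell$, the $\ell$-part of $t(Y)$ depends only on $Y\otimes\ZZ_\ell$, and it divides the number $t(Y)$ computed for a Sylow $\ell$-subgroup.
\item If $Y_0\subset Y$ is $\Gamma$-stable of index $m$, then $t(Y)$ divides $m\,t(Y_0)$.
\item If $\Gamma$ acts on $\ZZ^n$ by signed permutations, then $t(\ZZ^n)$ is a power of $2$.
\item If $\Gamma$ acts through the symmetric group on the root lattice or the weight lattice $Y$ of $A_{n-1}$, then $t(Y)$ divides $n$. For the weight lattice and a transitive action, $t(Y)=n$.
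\end{enumerate}
\end{lem}

\begin{proof}
(1) Coinvariants commute with $\otimes\,\ZZ_\ell$, and restriction to a Sylow subgroup is injective on the $\ell$-part of $H^1$.

(2) The map $(Y_0)_\Gamma\ra Y_\Gamma$ has finite kernel, and the order of its cokernel divides $m$.

(3) Each orbit on the coordinate axes contributes $\ZZ$ or $\ZZ/2$ to the coinvariants.

(4) For the weight lattice $\ZZ^n/\ZZ$, the number $t$ is the greatest common divisor of the orbit lengths. For the root lattice it is the order of
$$H^1(\Gamma,\ZZ^n/\ZZ)=\ker\big(H^2(\Gamma,\ZZ)\ra H^2(\Gamma,\ZZ^n)\big).$$
This is the group of characters of $\Gamma$ which are trivial on all point stabilizers, so its order divides each orbit length.
\end{proof}

\subsection{Cameral covers}\label{cameral}

The following facts are standard when $p\nmid|W|$, over any algebraically closed extension of $k$.

\begin{itemize}
\item The centralizer in $G$ of $s\in\ft$ is a Levi subgroup $L$, whose roots are those vanishing on $s$. The stabilizer of $s$ in $W$ is $W_L$ \cite{St}.
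\item The centralizer in $L$ of a regular nilpotent element of $\mathrm{Lie}(L)$ is $Z_L\times N$, with $N$ smooth, connected and unipotent \cite{Sp}.
\item The regular centralizer $J$ is a smooth commutative affine group scheme over $\fc$. Its fibre at the image of a regular element of $\mathrm{Lie}(G)$ is identified with the centralizer of that element, compatibly with $G\rtimes\Theta$. The centre $Z$ meets every component of every geometric fibre of $J$ \cite[Lemme 2.1.1, Corollaire 2.3.2]{N2}.
\end{itemize}
Since $Q/Q_L$ is torsion-free, $\Omega_L$ embeds in $\Omega$. The order of $\Omega$ divides the index of connection of $R$, hence divides $|W|$.

After trivializing $M$ over $F$, the generic value of $a\in\cA$ is a point $u\in\fc(F^s)$ with $\sigma(u)=\tau(\sigma)^{-1}u$ for $\sigma\in\Gal_F$. Any lift $s\in\ft(\overline F)$ of $u$ is defined over $F^s$. Indeed, a general linear form $\phi$ on $\ft$ separates the points of $Ws$. All roots of $\prod_{w\in W}(z-\phi(ws))\in F^s[z]$ then have multiplicity $|W_L|$, which is prime to $p$, so they are separable.

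For each $\sigma$ there is therefore an element $w_\sigma\in W\tau(\sigma)$, unique modulo $W_L$, such that
\begin{equation}\label{monodromy}
\sigma(s)=w_\sigma^{-1}s.
\end{equation}
The same roots vanish on $s$ and on $\sigma(s)$, so $w_\sigma$ preserves $R_L$. We define $\rho_a(\sigma)=w_\sigma W_L$. This is a homomorphism. Another choice of $s$ replaces $(L,\rho_a)$ by a $W$-conjugate.

\begin{lem}\label{generic}
The generic fibre of $J_a$ is a product $S\times N$, where $N$ is split unipotent and $S$ is the group of multiplicative type with character module $\Xi_L$.
\end{lem}

\begin{proof}
Let $f\in\mathrm{Lie}(L)(k)$ be regular nilpotent. Then $s+f$ is regular and lies above $u$, so over $F^s$ the group $J_a$ is its centralizer $Z_L\times N$. Both factors are canonical subgroups, hence they descend to $F$. The group $N$ is split over $F^s$ because it comes from $k$, and splitness descends along separable extensions \cite[Appendix B]{CGP}.

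A representative of $w_\sigma$ in $N_G(T)(k)\rtimes\Theta$ normalizes $L$. After multiplying it by an element of $L(k)$ we obtain an element $g_\sigma$ which fixes $f$, and so carries $\sigma(s+f)$ to $s+f$. The Galois action on $J_a(F^s)$ is thus $z\mapsto g_\sigma\sigma(z)g_\sigma^{-1}$. Finally, $g_\sigma$ acts on $Z_L$ as $w_\sigma$ does.
\end{proof}

\section{Torsors under commutative group schemes}

In this section $n$ runs over the positive integers which are invertible in $k$, and ``divisible'' refers to these $n$. For an abelian group or sheaf $A$ we put $A_t=\bigcup_nA[n]$.

Let $J$ be any smooth commutative affine group scheme over $C$. Then $\Bun_J$ is a smooth algebraic stack \cite{He}, and $H^1(C,J)$ is its group of isomorphism classes of $k$-points. An \'etale homomorphism of such group schemes induces an isomorphism on the tangent complexes of these stacks, hence an open map. It therefore maps identity component onto identity component. Applying this to multiplication by $n$, we see that
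\begin{equation}\label{div}
\ker\big(H^1(C,J)\ra\pi_0(\Bun_J)\big)\quad\text{is divisible.}
\end{equation}

We call $J$ \emph{tame} if the following conditions hold. First, $J_F=S\times N$ with $N$ split unipotent and $S$ of multiplicative type. Secondly, the character module $B$ of $S$ has torsion of order prime to $p$, and $\Gal_F$ acts on it through a finite quotient $\Gamma$ of order prime to $p$. We then put $Y=\Hom(B,\ZZ)$. We fix a dense affine open subset $j:U\hookrightarrow C$ to which the decomposition $S\times N$ and the splitting of $N$ extend, and over which the $\Gamma$-cover $q:\widetilde U\ra U$ is \'etale.

\subsection{Connected fibres}

For $N=1$ the next lemma is due to Kottwitz and Ng\^o (see \cite[\S 6]{N1}).

\begin{lem}\label{connected}
If $J$ is tame and has connected fibres, then $\pi_0(\Bun_J)\cong Y_\Gamma$.
\end{lem}

\begin{proof}
Here $S$ is a torus. An element $\lambda\in Y$, followed by the norm, gives a homomorphism $q_*\Gm\ra S$. For $y\in\widetilde U$ we push out $\cO(y)$ along it. The resulting $J$-torsor on $U$ is trivialized away from $q(y)$, so it extends to a torsor $E(y,\lambda)$ on $C$. These torsors form a family over the connected curve $\widetilde U$, and $E(\gamma y,\gamma\lambda)=E(y,\lambda)$. We obtain a homomorphism $h:Y_\Gamma\ra\pi_0(\Bun_J)$.

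We first show that $h$ is surjective. The field $F$ and its completions $F_v$ are $C_1$-fields, so tori and split unipotent groups over them have trivial $H^1$. Hence
$$H^1(C,J)=\mathrm{coker}\Big(J(F)\ra\bigoplus_{v\in C}J(F_v)/J(\cO_v)\Big).$$
The group $J(F)$ is dense in $\prod_{v\notin U}J(F_v)$. For $N$ this holds because $N$ is an affine space. For $S$ we choose a surjection from an induced torus whose kernel is a torus. It is surjective on $F_v$-points, and an induced torus is open in an affine space. So the places $v\in U$ suffice to generate $H^1(C,J)$. At such a place $S(F_v)/S(\cO_v)$ gives the torsors $E(y,\lambda)$. A class in $N(F_v)/N(\cO_v)$ is represented by a point of $N(F)$, and a line joining this point to the identity deforms the corresponding torsor to the trivial one. Thus $h$ is surjective.

For injectivity we use that $n:J\ra J$ is \'etale and surjective. The Kummer sequence and Poincar\'e duality give a map
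$$H^1(C,J)\lra H^2(C,J[n])=H^2_c(U,Y\otimes\mu_n)=Y_\Gamma/n.$$
It factors through $\pi_0(\Bun_J)$ by \eqref{div}. It sends $E(y,\lambda)$ to $\lambda$, since the Kummer class of $\cO(y)$ is the class of the point $y$. Hence $\ker h\subset\bigcap_nnY_\Gamma$. This intersection is zero, because the torsion of $Y_\Gamma$ is killed by $|\Gamma|$.
\end{proof}

\subsection{Disconnected fibres}

We write $\widetilde B=\varprojlim B/n=B\otimes\prod_{\ell\neq p}\ZZ_\ell$.

\begin{lem}\label{completion}
Let $\pi$ be $\pi_1(U)$ or $\pi_1(C)$. Let $B$ be a finitely generated abelian group with torsion prime to $p$, on which $\pi$ acts through a finite quotient of order prime to $p$. Then $H^1(\pi,B)=H^1(\pi,\widetilde B)_\tors$.
\end{lem}

\begin{proof}
Let $\pi'$ be the kernel of the action. There are finitely many homomorphisms $\pi'\ra B_\tors$. Let $\pi''$ be the intersection of their kernels. Then $\Delta=\pi/\pi''$ is finite of order prime to $p$. A cocycle with values in $B$ restricts on $\pi'$ to a homomorphism into $B_\tors$, and so does a cocycle with values in $\widetilde B$ whose class has finite order. Such cocycles factor through $\Delta$. The two groups are therefore $H^1(\Delta,B)$ and $H^1(\Delta,\widetilde B)=H^1(\Delta,B)\otimes\prod_{\ell\neq p}\ZZ_\ell$, which are equal.
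\end{proof}

\begin{prop}\label{duality}
Let $J$ be tame. Let $\cZ\subset J$ be a closed subgroup scheme of multiplicative type, with character module $B_0$, which meets every component of every geometric fibre of $J$. Then $\pi_0(\Bun_J)$ is finitely generated of rank $\rk Y^\Gamma$, and its torsion subgroup is dual to
$$H^1(\Gal_F,B)\times_{H^1(\Gal_F,B_0)}H^1(\pi_1(C),B_0).$$
The map $\pi_0(\Bun_\cZ)_\tors\ra\pi_0(\Bun_J)_\tors$ is dual to the second projection.
\end{prop}

\begin{proof}
\emph{Step 1: finiteness.} Let $J^0\subset J$ be the fibrewise identity component. The sheaf $J/J^0$ is a quotient of $\cZ[n]$ for some $n$, so it is constructible. Hence $H^1(C,J^0)\ra H^1(C,J)$ has finite kernel and cokernel of order prime to $p$. As $J^0\ra J$ is \'etale, the same holds for $\pi_0(\Bun_{J^0})\ra\pi_0(\Bun_J)$. By Lemma \ref{connected} the group $\pi_0(\Bun_J)$ is finitely generated of the stated rank, and its torsion subgroup $\Pi$ has order prime to $p$.

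\emph{Step 2: reduction to a torsion sheaf.} We have $J=J^0+\cZ_t$ as \'etale sheaves, and $J^0$ is divisible. So $J/J_t$ is uniquely divisible, and so are its cohomology groups. It follows that
$$H^1(C,J_t)\lra H^1(C,J)_t$$
is surjective with divisible kernel. By \eqref{div} the same is true of $H^1(C,J)_t\ra\Pi$.

Next we consider the subsheaf
$$J'=j_!S_t+\cZ_t\subset J_t.$$
It agrees with $J_t$ over $U$. Since $J[n]$ is \'etale over $C$, the stalk of $J_t/J'$ at $v\notin U$ is $J_v(k)_t/\cZ_v(k)_t$. This is a quotient of the divisible group $J_v^0(k)_t$. Hence $H^1(C,J')\ra H^1(C,J_t)$ is also surjective with divisible kernel.

Composing the three maps, we see that the finite group $\Pi$ is the quotient of $H^1(C,J')=H^1(C,J')_t$ by a divisible subgroup. Therefore
\begin{equation}\label{Pihat}
\widehat\Pi=\Hom(H^1(C,J'),\QQ/\ZZ)_\tors.
\end{equation}

\emph{Step 3: duality.} There is an exact sequence
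$$0\lra j_!j^*\cZ_t\lra j_!S_t\oplus\cZ_t\lra J'\lra0,$$
whose first map is $z\mapsto(z,-z)$. Since $H^2_c(U,\cZ_t)\ra H^2(C,\cZ_t)$ is bijective, we get
$$H^1(C,J')=\mathrm{coker}\big(H^1_c(U,\cZ_t)\ra H^1_c(U,S_t)\oplus H^1(C,\cZ_t)\big).$$
Now $S[n]=\mathcal{H}om(B/n,\mu_n)$. By Poincar\'e duality the dual of $H^1_c(U,S_t)$ is $\varprojlim H^1(U,B/n)=H^1(\pi_1(U),\widetilde B)$, and similarly for the two other groups. The dual of $H^1(C,J')$ is thus
$$H^1(\pi_1(U),\widetilde B)\times_{H^1(\pi_1(U),\widetilde B_0)}H^1(\pi_1(C),\widetilde B_0).$$
By \eqref{Pihat} and Lemma \ref{completion}, the group $\widehat\Pi$ is the same fibre product with $B,B_0$ in place of $\widetilde B,\widetilde B_0$. The second projection is the restriction of characters to $H^1(C,\cZ_t)$. Together with the case $J=\cZ$ this gives the last assertion.

It remains to replace $\pi_1(U)$ by $\Gal_F$. Let $c:\Gal_F\ra B$ be a cocycle whose image in $B_0$ is unramified. An inertia group above a point of $U$ acts trivially on $B$, so $c$ maps it homomorphically onto a finite subgroup of $\ker(B\ra B_0)$. This kernel is the character lattice of the torus $S/\cZ_F$. Hence $c$ vanishes on these inertia groups and factors through $\pi_1(U)$.
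\end{proof}

\section{The group of connected components of $\Prym_a$}

We now prove Theorem \ref{main}.

\subsection{Part (1)}

By section \ref{cameral} the group scheme $J_a$ is tame, with $B=\Xi_L$ and $Y=\Lambda_L$. The centre $\cZ$ meets all components of its fibres and has character module $B_0=\Xi$. So Proposition \ref{duality} applies. For $a=0$ we have $L=G$ and $K_0=H^1(\pi_1(C),\Xi)$.

\subsection{Part (2)}

Inertia groups act trivially on $\Xi$. So a cocycle with values in $\Xi_L$ represents an element of $K_a$ exactly when its image in $\Xi$ vanishes on all of them. Consider the sequence
$$0\lra\Omega_L\lra\Xi_L\lra\Lambda_L^*\lra0.$$
Cocycles with values in the lattice $\Lambda_L^*$ factor through $\Gamma$. A class in the kernel of $K_a\ra H^1(\Gamma,\Lambda_L^*)$ is represented by a cocycle with values in $\Omega_L$. This cocycle vanishes on inertia groups, because $\Omega_L$ embeds in $\Xi$. Thus
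\begin{equation}\label{short}
H^1(\pi_1(C),\Omega_L)\lra K_a\lra H^1(\Gamma,\Lambda_L^*)
\end{equation}
is exact. The group $\pi_1(C)$ is topologically generated by $2g$ elements, hence
\begin{equation}\label{bound}
|K_a|\leq|\Omega_L|^{2g}\,t(\Lambda_L).
\end{equation}
We conclude by Lemma \ref{voronoi}.

\subsection{Part (3)}

In the constant case the action on $\Xi$ and on $\Omega_L$ is trivial. The first map of \eqref{short} is injective, because its composite with $K_a\ra\Hom(\pi_1(C),\Xi)$ is injective. Let $\epsilon:\Lambda_L^*=\Xi_L/\Omega_L\ra\Xi/\Omega_L$ be the natural map. Then
$$\Xi_L=\Lambda_L^*\times_{\Xi/\Omega_L}\Xi$$
as Galois modules. For a cocycle $\bar c:\Gamma\ra\Lambda_L^*$, the composite $\epsilon\bar c$ is a homomorphism $\Gamma\ra\Omega/\Omega_L$, which depends only on the class of $\bar c$. This class comes from $K_a$ if and only if $\epsilon\bar c\rho_a$ lifts to a homomorphism $\pi_1(C)\ra\Omega$. It is necessary that $\epsilon\bar c$ vanish on $\Gamma_0$. This is also sufficient, as the maximal abelian prime-to-$p$ quotient of $\pi_1(C)$ is $\prod_{\ell\neq p}\ZZ_\ell^{2g}$. We obtain the exact sequence, with last map $\bar c\mapsto\epsilon\bar c|_{\Gamma_0}$.

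If $\Omega_L\neq\Omega$ and $2g>r_a$, then $|K_a|<|\Omega|^{2g}$ by part (2), so $\Phi_a$ is not injective. If $\Omega_L=\Omega$, the sequence shows that $K_a\ra\Hom(\pi_1(C),\Omega)$ is surjective with kernel isomorphic to $H^1(\Gamma,\Lambda_L^*)$. This completes the proof. \qed

\subsection{Two known cases}\label{known}

Let $G=\SL_n$. Then $H^1(C,J_a)$ is the kernel of the norm $\Pic(X_a)\ra\Pic(C)$, where $X_a$ is the spectral cover. As $\Pic(X_a)/\Pic^0(X_a)$ is torsion-free, $\pi_0(\Prym_a)$ is the group studied in \cite{HP}. Let the reduced components of $X_a$ have function fields $F_i$ and multiplicities $m_i$. Then $\Xi_L$ is the cokernel of $(m_i):\ZZ\ra\bigoplus_i\mathrm{Ind}_{F_i}^F\ZZ$. By Shapiro's lemma
$$H^1(\Gal_F,\Xi_L)=\{\chi\in\Hom(\Gal_F,\QQ/\ZZ)\mid m_i\chi|_{\Gal_{F_i}}=0\text{ for all }i\}.$$
The sum of coordinates maps this presentation of $\Xi_L$ to the presentation $n:\ZZ\ra\ZZ$ of $\Xi$. So
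\begin{equation}\label{SLinj}
H^1(\Gal_F,\Xi_L)\lra H^1(\Gal_F,\ZZ/n)\quad\text{is injective},
\end{equation}
and $K_a$ consists of the unramified characters $\chi$ as above. Over $\CC$ these correspond to the line bundles whose $m_i$-th power becomes trivial on the normalization of the $i$-th component, for all $i$. This is the group $K$ of \cite{HP}, and \eqref{SLinj} gives the surjectivity of $\Phi_a$.

Now let $L=T$. Then $H^1(\Gal_F,\XX)=\pi_0(\widehat T^\Gamma)$, where $\widehat T=\XX\otimes\CC^*$ and $\kappa=\exp(2\pi ix)$ corresponds to $w\mapsto wx-x$. The condition defining $K_a$ is that $wx-x\in Q$ for $w\in\Gamma_0$. It says that $\Gamma_0$ lies in the Weyl group of the connected centralizer of $\kappa$ (see section \ref{endo}), which is Ng\^o's condition.

\section{The maximal number of components}

In this section $G$ is semisimple and constant, $g\geq1$ and $\deg M\geq g$. We prove Theorem \ref{max}.

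\subsection{Unramified monodromy}

\begin{lem}\label{realize}
Let $L\supset T$ be a Levi subgroup and let $\rho:\pi_1(C)\ra N_W(R_L)/W_L$ be a homomorphism. Then some $a\in\cA$ has Levi subgroup $L$ and monodromy $\rho$. For this $a$ equality holds in \eqref{bound}.
\end{lem}

\begin{proof}
We may assume $L$ standard. Let $\widetilde C\ra C$ be the \'etale cover with group $\Gamma=\mathrm{im}\,\rho$, and put
$$V=\big(H^0(\widetilde C,M)\otimes\Lambda_L\big)^\Gamma.$$
A root $\alpha\notin R_L$ is non-zero on $\Lambda_L\otimes k$. Indeed, the fundamental coweights lie in $X_*(T)[1/|W|]$, and the non-zero coefficients of $\alpha$ in the simple roots are prime to $p$. By Maschke's theorem $\alpha$ is non-zero on some irreducible subrepresentation $E\subset\Lambda_L\otimes k$. The vector bundle on $C$ attached to $E$ has degree $0$, so by Riemann--Roch its twist by $M$ has a non-zero section $s\in V$. The corresponding equivariant map $E^*\ra H^0(\widetilde C,M)$ is injective, hence $\alpha(s)\neq0$.

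The roots vanishing on a general $s\in V$ are therefore exactly those of $L$. The image of $s$ in $\fc$ descends to the required $a$. Since $\Gamma_0=1$, the last assertion follows from Theorem \ref{main}(3).
\end{proof}

We shall only use homomorphisms $\rho$ whose image is cyclic or a Klein four-group. These exist because $g\geq1$. For a standard Levi subgroup we put
$$\beta(L)=2^{\rk\Lambda_L}|\Omega_L|^{2g}.$$

\begin{prop}\label{beta}
We have $|K_a|\leq\max_L\beta(L)$ for all $a$. If the longest element $w_0\in W$ acts as $-1$ on $\Lambda_L$, then $|K_a|=\beta(L)$ for some $a$. In particular, if $-1\in W$, then $\max_a|K_a|=\max_L\beta(L)$.
\end{prop}

\begin{proof}
The inequality follows from Theorem \ref{main}(2). If $w_0=-1$ on $\Lambda_L$, then $w_0$ preserves $R_L$, and we apply Lemma \ref{realize} with $\Gamma$ generated by $w_0$.
\end{proof}

\subsection{The groups for which Proposition \ref{beta} suffices}\label{supports}

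We define the support of a subgroup $\Omega'\subset\Omega$ to be the set of simple roots which have a non-integral coefficient in some element of $\Omega'$. For a standard Levi subgroup, $\Omega'\subset\Omega_L$ holds if and only if this support lies in $R_L$. Hence
$$\max_L\beta(L)=\max_{\Omega'\subset\Omega}\ 2^{\rk G-|\mathrm{supp}\,\Omega'|}\,|\Omega'|^{2g}.$$
The trivial subgroup contributes $2^{\rk G}$. Outside type $A$, the other contributions are read off from the tables of \cite{B}:
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l|l}
\text{type}&\Omega'&\text{support}&\text{contribution}\\ \hline
B_n&\langle\varpi_n\rangle&i\text{ odd}&2^{2g+\lfloor n/2\rfloor}\\
C_n&\langle\varpi_1\rangle&n&2^{2g+n-1}\\
D_n&\langle\varpi_1\rangle&n-1,\ n&2^{2g+n-2}\\
D_n,\ n\text{ even}&\text{half-spin}&i\leq n-2\text{ odd, one of }n-1,n&2^{2g+n/2}\\
D_n&\text{order }4&i\leq n-2\text{ odd},\ n-1,\ n&2^{4g+\lfloor n/2\rfloor-1}\\
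E_6&\langle\varpi_1\rangle&1,3,5,6&4\cdot3^{2g}\\
E_7&\langle\varpi_7\rangle&2,5,7&2^{2g+4}
\end{array}
$$
This proves Theorem \ref{max} whenever $-1\in W$ and $G$ is not of type $A$.

In type $D_n$ with $n$ odd and in type $E_6$, each listed support contains all simple roots moved by $-w_0$. So $w_0=-1$ on the corresponding $\Lambda_L$, and the listed contributions are attained. Since $2^n\leq2^{2g+n-2}$, this settles $\mathrm{SO}_{2n}$ and $\mathrm{Spin}_{2n}$ for odd $n$.

\subsection{Type $A$}

Let $G=\SL_n/\mu_m$ and $n=ml$, so that $|\Xi|=l$. The module $\Xi_L$ is contained in the corresponding module for $\SL_n$, with quotient $\ZZ/m$. By \eqref{SLinj} the kernel of $K_a\ra\Hom(\pi_1(C),\Xi)$ lies in the image of $H^0(\Gal_F,\ZZ/m)$. Hence $|K_a|\leq m\,l^{2g}$.

Now let $L$ have $m$ blocks of size $l$, and let $\Gamma=\ZZ/m$ permute them cyclically. Then
$$\Xi_L=\{y\in\ZZ^m\mid \textstyle\sum y_i\equiv0\bmod m\}/\ZZ(l,\dots,l).$$
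So $|\Omega_L|=l$, and $\Lambda_L^*$ is the root lattice of $A_{m-1}$. By Lemma \ref{elementary}(4) we have $t(\Lambda_L)=m$, and Lemma \ref{realize} shows that the bound is attained.

\subsection{The group $\mathrm{PSO}_{2n}$ for odd $n$}\label{PSO}

Here $\Omega=0$, and $\Lambda=X_*(T)=\ZZ^n+\ZZ\omega$ with $\omega=(\frac12,\dots,\frac12)$. The lattice $2\Lambda$ consists of the integral vectors whose coordinates all have the same parity.

We claim that $W$ acts faithfully on $\Lambda/2\Lambda$. Suppose that $w$ acts trivially. The vector $we_i-e_i\in2\Lambda$ has a zero coordinate, so $we_i=\pm e_i$. Then $w\omega-\omega\in2\Lambda$ forces $w=\pm1$, and $-1\notin W$.

If $L\neq T$, then $t(\Lambda_L)\leq2^{n-1}$ by Lemma \ref{voronoi}. If $L=T$, then $t(\Lambda)$ is a power of $2$ by Lemma \ref{elementary}(2),(3), and it is less than $2^n$ by Lemma \ref{voronoi} and the claim. So $|K_a|\leq2^{n-1}$.

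To attain this value we split the coordinates into blocks of sizes $1$, $1$ and $n-2$. Let $\Gamma$ be the Klein four-group which changes the signs of an even number of blocks. Then $I\Lambda$ contains $2\ZZ^n$ with index $4$. Hence $t(\Lambda)=[\Lambda:I\Lambda]=2^{n-1}$.

\subsection{Type $E_6$}

\begin{lem}\label{E6}
For both groups of type $E_6$ and all $L$ and $\Gamma$ we have $t(\Lambda_L)\leq27$.
\end{lem}

\begin{proof}
Let $\Lambda=X_*(T)$, which is the lattice $E_6$ or $E_6^*$. If $\rk\Lambda_L\leq4$ we use Lemma \ref{voronoi}. If $\rk\Lambda_L=5$, then $R_L=\{\pm\alpha\}$, the group $\Gamma$ lies in $W(A_5)$, and $\Lambda_L=\Lambda\cap\alpha^\perp$ lies between $A_5$ and $A_5^*$. At each prime it agrees with one of these two lattices, so $t(\Lambda\cap\alpha^\perp)$ divides $6$ by Lemma \ref{elementary}(1),(4).

Now let $L=T$. We first treat two special cases, using Lemma \ref{elementary} throughout.

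Suppose that $\Gamma\subset W(A_5\times A_1)$. At odd primes $\Lambda$ splits as $(\Lambda\cap\alpha^\perp)\oplus\ZZ\alpha$, so the odd part of $t(\Lambda)$ divides $3$. At the prime $2$ it contains $A_5\oplus A_1$ with index $2$, so the $2$-part divides $8$. Thus $t(\Lambda)$ divides $24$.

Suppose that $\Gamma\subset W(D_5)$. At odd primes $\Lambda$ is the sum of the signed permutation module of rank $5$ and a trivial module. So $t(\Lambda)$ is a power of $2$, and it is at most $2^5$. In the case of equality $\Gamma$ would act trivially on $D_5/2D_5$ by Lemma \ref{voronoi}, hence on $D_5^*/2D_5^*$. By section \ref{PSO} it would be trivial, which is absurd. Thus $t(\Lambda)$ divides $16$.

Finally let $\Gamma$ be arbitrary. If $t(\Lambda)$ is even, then $\Gamma$ fixes a non-zero element of $\Hom(\Lambda,\ZZ/2)\cong E_6^*/2E_6^*$. The $63$ non-zero elements are the classes of the $36$ pairs of roots and of the $27$ weights of a minuscule representation. Their stabilizers are conjugate to $W(A_5\times A_1)$ and $W(D_5)$, so $t(\Lambda)\leq24$. Moreover $5$ never divides $t(\Lambda)$, since $W(D_5)$ contains a Sylow $5$-subgroup of $W$. As $|W|=2^7\cdot3^4\cdot5$, an odd $t(\Lambda)$ is a power of $3$. It is at most $2^6$, hence at most $27$.
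\end{proof}

For the adjoint group we get $|K_a|\leq27$ from \eqref{bound}. Equality holds for $L=T$ and unramified monodromy generated by a Coxeter element $w$ of $A_2\times A_2\times A_2$, because $t(\Lambda)=\det(1-w)=27$.

For the simply connected group there are two possibilities. If $\Omega_L=0$, then $|K_a|\leq27<4\cdot3^{2g}$. If $\Omega_L=\Omega$, then $|K_a|\leq4\cdot3^{2g}$, and this value is attained by section \ref{supports}. The proof of Theorem \ref{max} is complete. \qed

\begin{rem}
By Theorem \ref{main}(3), the maximum for $\mathrm{Sp}_{2n}$ is attained by the spectral curves $z^2\prod_{i=1}^{n-1}(z^2-q_i)=0$, where the $q_i\in H^0(C,M^2)$ are distinct and are not squares of sections of $M$. For $E_8$ the locus where $\Prym_a$ is disconnected is a non-empty cone which does not contain $0$. Unlike the corresponding locus for $\SL_n$, it is not closed.
\end{rem}

\section{Endoscopic subloci of $\cA$}\label{endo}

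We return to the general quasi-split case.

\subsection{Endoscopic data}

For $x\in\XX\otimes\QQ$ we put
$$\tW_x=\{w\in\tW\mid wx-x\in\XX\},\qquad W_x^0=\{w\in W\mid wx-x\in Q\}.$$
The first group is the stabilizer of $\kappa=\exp(2\pi ix)\in\widehat T$. Stabilizers in the affine Weyl group $Q\rtimes W$ are generated by reflections \cite[V, \S 3.3]{B}. So the normal subgroup $W_x^0$ is the Weyl group of
$$R_x=\{\alpha\in R\mid\langle x,\alpha^\vee\rangle\in\ZZ\}.$$
Following \cite{N2}, an \emph{endoscopic datum} is a pair $e=(x,\theta)$, where $\theta:\pi_1(C)\ra\tW_x/W_x^0$ is a homomorphism lifting $\tau$. Its endoscopic group is the corresponding quasi-split form of the reductive group $H$ with maximal torus $T$ and roots $R_x$. The Hitchin base $\cA_e$ is the space of sections of the twist of $\ft/W_x^0$ by $\theta$ and $M$, and $\nu_e$ is induced by $\ft/W_x^0\ra\ft/W$. We let $\xi_e$ be the class of the cocycle $\sigma\mapsto\theta(\sigma)x-x\in\Xi$.

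Let $\nu_e(b)=a$. We call $b$ \emph{adapted} if its generic value is the image of $s$. This can always be arranged by conjugating $(e,b)$ under $W$, which does not change $\xi_e$. If $b$ is adapted, we can choose the element $w_\sigma$ in \eqref{monodromy} inside $\tW_x$ and above $\theta(\sigma)$. It is then unique modulo $W_x^0\cap W_L$, and we put
$$c_{e,b}(\sigma)=w_\sigma x-x\in\Xi_L.$$
This is well defined, since $wx-x\in Q\cap(Q_L\otimes\QQ)=Q_L$ for $w\in W_x^0\cap W_L$. It is a cocycle lifting $\xi_e$, so its class lies in $K_a$.

\subsection{Proof of Theorem \ref{thmendo}}

The point $x$ will be the barycentre of an alcove of $L$. This use of barycentres is familiar from the work of Borel, Friedman and Morgan \cite{BFM}.

Let $c$ be a cocycle representing an element of $K_a$. In $\Xi_L\otimes\QQ$ we can write $c(\sigma)=\sigma\bar x-\bar x$. The preimage $E\subset\XX\otimes\RR$ of $\bar x$ is an affine space under $Q_L\otimes\RR$. The walls $\langle\,\cdot\,,\alpha^\vee\rangle\in\ZZ$, for $\alpha\in R_L$, cut $E$ into bounded alcoves with rational vertices. The group $Q_L\rtimes W_L$ permutes them simply transitively. We fix one alcove and let $x$ be the average of its vertices.

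For $\sigma\in\Gal_F$ we consider the affine maps
$$y\mapsto wy-\mu,$$
where $w\in\tW$ lifts $\rho_a(\sigma)$ and $\mu\in\XX$ lifts $c(\sigma)$. They preserve $E$ and its set of walls, and they form a single coset of $Q_L\rtimes W_L$. So exactly one of them, say $(w_\sigma,\mu_\sigma)$, preserves our alcove. It fixes $x$, that is,
$$w_\sigma x-x=\mu_\sigma.$$
By uniqueness and the cocycle relation, $\sigma\mapsto w_\sigma$ is a continuous homomorphism $\Gal_F\ra\tW_x$.

If $\sigma$ lies in an inertia group, then $\tau(\sigma)=1$ and $c(\sigma)$ vanishes in $\Xi$. Hence $w_\sigma\in W$ and $\mu_\sigma\in Q$, which means that $w_\sigma\in W_x^0$. We therefore obtain a homomorphism $\theta:\pi_1(C)\ra\tW_x/W_x^0$ and an endoscopic datum $e=(x,\theta)$.

By \eqref{monodromy} the image of $s$ is a rational section of the twist of $\ft/W_x^0$, lying above $a$. Since $\ft/W_x^0\ra\ft/W$ is finite, it extends to a section $b\in\cA_e$. By construction $c_{e,b}=c$.

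Finally, by Theorem \ref{main}(1) a character $\xi$ is trivial on $\ker\Phi_a$ if and only if it comes from $K_a$. We have just seen that this is equivalent to $a\in\cA_\xi$. \qed

\section{Application to the moduli space of Higgs bundles}

We now make the assumptions of Corollary \ref{variant}. Then $d:=\dim\cA=(g-1)\dim G$. Every character $\xi$ is of the form $\xi_e$, by Theorem \ref{thmendo} applied to $a=0$.

\begin{lem}\label{dim}
The locus $\cA_\xi$ has codimension at least $n_\xi(g-1)$.
\end{lem}

\begin{proof}
The set $\nu_e(\cA_e)$ depends only on $W_x^0$ and $\theta$, so $\cA_\xi$ is a finite union of such sets. Let $W'\subset\tW_x$ be the preimage of the image of $\theta$.

Suppose that $W'$ fixes a vector $v\neq0$ in $\XX\otimes\QQ$. Then $v$ is orthogonal to $R_x$ but not to $R$. So some point $x'\in x+\QQ v$ satisfies $R_{x'}\supsetneq R_x$. Since $wx'-x'=wx-x$ for $w\in W'$, the homomorphism $\theta$ induces a datum $e'=(x',\theta')$ with $\xi_{e'}=\xi_e$, and $\nu_e$ factors through $\nu_{e'}$. We may therefore assume $\ft^{W'}=0$.

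A $W'$-stable choice of basic invariants of $W_x^0$ identifies $\cA_e$ with $\bigoplus_iH^0(C,V_i\otimes K_C^i)$. Here $V_i$ is a flat bundle with finite monodromy, whose rank is the number of basic invariants of degree $i$. By Serre duality $H^1(C,V_i\otimes K_C^i)=0$; for $i=1$ this uses $\ft^{W'}=0$. Hence
$$\dim\cA_e=(g-1)\sum_i(2i-1)\rk V_i=(g-1)\dim H.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{variant}]
Let $\IC$ be the perverse intersection complex of $\cM$. We use the following results of \cite[Theorems A and C]{dCFFM}. The variety $\cM$ has dimension $2d$ and the Hitchin map $h:\cM\ra\cA$ is proper. The identity components of the $\cP_a$ act on $\cM$ through a smooth group scheme $P^0\ra\cA$ with connected fibres. The complex $Rh_*\IC$ has no cohomology sheaves in positive degrees.

Since $P^0$ is smooth, $\IC$ is $P^0$-equivariant. An element of $\ker\Phi_a$ acts near $a$ through a section of $P^0$. As $P_a^0$ is connected, this element acts trivially on the stalk $H^*(h^{-1}(a),\IC)$. By Theorem \ref{thmendo} the $\xi$-isotypic part of $Rh_*\IC$ is therefore supported in $\cA_\xi$.

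By the decomposition theorem \cite{BBD} this part is a sum of complexes $\IC_V(\mathcal L)[-i]$ with $\dim V\leq\dim\cA_\xi$. The lowest cohomology sheaf of such a summand lies in degree $i-\dim V$. Since $Rh_*\IC$ is self-dual, $\IC_V(\mathcal L^\vee)[i]$ is a summand of it too, and so $-i-\dim V\leq0$. Hence $i-\dim V\geq-2\dim V$. The summand thus contributes to $IH^j(\cM;\CC)=H^{j-2d}(\cA,Rh_*\IC)$ only for $j\geq2(d-\dim V)$. We conclude by Lemma \ref{dim}.
\end{proof}

\end{document}
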